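# Checkerboard incircular nets. Complete integration in all space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all checkerboard incircular nets with at least five lines in each family in the Euclidean, elliptic and hyperbolic planes. Neither genericity nor general position is assumed. Unless all its lines touch one circle, such a net is obtained by sampling a flow on a hypercycle at equal time steps. A single formula in the Weierstrass $\wp$-function, taken over the dual, complex or double numbers, describes this flow for smooth, singular and reducible hypercycles alike. In the Euclidean plane, this leads to a complete list of eighteen Laguerre normal forms with explicit parametrisations. We also give a closing condition and show that generalised nets of higher period need not touch any hypercycle.

## 1 Introduction

Incircular (IC) nets are grids of straight lines in which every elementary quadrilateral has an incircle. They go back to Böhm [B]. Akopyan and Bobenko [AB] introduced checkerboard IC-nets, in which only every second quadrilateral is required to have one. These nets belong to Laguerre geometry, where oriented lines are points of a quadric.

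Bobenko, Schief and Techter [BST] proved that the lines of a Euclidean checkerboard IC-net in general position touch a hypercycle. In other words, they lie on the intersection of that quadric with a second one. They characterised the generic nets which are Laguerre-equivalent to confocal nets, and they parametrised the nets tangent to an ellipse or a hyperbola by Jacobi elliptic functions. Bobenko, Lutz, Pottmann and Techter [BLPT, Section 8] carried the theory of generic nets over to the elliptic and hyperbolic planes. Their explicit formulae concern nets tangent to certain conics and leave aside all non-diagonalisable hypercycles. The omitted nets are not merely degenerate. Already in the Euclidean plane, they include an open family, called type Ib in [BST].

The aim of this paper is to integrate *all* checkerboard IC-nets in all three geometries. Every curve of the above kind carries a natural flow $\varphi_u$, which we compute in closed form (Theorem 4.2). Our main result (Theorem 5.1) states that the nets are given by
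$$
\ell_{2n}=\varphi_{n\tau}\ell_0,\quad \ell_{2n+1}=\varphi_{-n\tau}\ell_1,\quad m_{2n}=\varphi_{-n\tau}m_0,\quad m_{2n+1}=\varphi_{n\tau}m_1, \tag{1.1}
$$
where $\ell_0,\ell_1,m_0,m_1$ are the common tangents of a circle and the hypercycle. There are only two exceptions. The first consists of the trivial nets, whose lines all touch one circle. The second is a family whose lines touch two circles, and it is integrated by the same flow (Theorem 5.2). No reduction to a normal form is needed, since the curve is found from eight lines of the net by linear algebra. The results hold for finite nets with at least five lines in each family, and five is optimal. In the Euclidean plane, we also list all normal forms (Theorem 6.1). The Jacobi formulae of [BST] correspond to three of the eighteen.

The use of pencils of quadrics is taken from [BST], and hypercycles are classical [Bl]. Linearising such constructions by Abel's theorem is familiar from Poncelet's theorem in space [GH1] and from QRT maps [D]. We further use the description of oriented lines by generalised complex numbers [Y] and a formula of Biermann and Weierstrass. The Laguerre geometry required is summarised in the Appendix.

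## 2 Checkerboard IC-nets. Definition and trivial nets

Oriented lines are the real non-singular points of the quadric
$$
\mathcal Z:\quad Z(x)=x_1^2-\varepsilon x_2^2-x_0x_3=0,
$$
where $\varepsilon=0,-1,1$ for the Euclidean, elliptic and hyperbolic plane respectively. Oriented circles are the non-degenerate conics cut out by real planes. A line *touches* a circle if the point lies on the conic, so a circle is determined by any three lines touching it. Two oriented lines are *parallel* if they lie on a common generator of $\mathcal Z$. Four distinct oriented lines touch a circle if and only if they are coplanar and pairwise non-parallel.

**Definition 2.1.** Let $I,J$ be finite or infinite intervals of integers, each with at least five elements. Let $\ell_i$, $i\in I$, and $m_j$, $j\in J$, be oriented lines. The *cell* $(i,j)$ is the quadruple $\ell_i,\ell_{i+1},m_j,m_{j+1}$. It is *black* if $i\equiv j \pmod 2$. The lines form a *checkerboard IC-net*, or simply a *net*, if each black cell consists of four distinct oriented lines touching a circle $S_{ij}$. A net is *trivial* if all its lines touch one circle.

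Lines which differ only in orientation count as distinct, so ordinary IC-nets are included. Distinctness is needed for the incircle condition to have content. Indeed, arbitrary pairwise non-parallel lines satisfy it after doubling them as $\ell_{2k}=\ell_{2k+1}$, $m_{2k+1}=m_{2k+2}$.

After a colour-preserving shift of the indices and, if necessary, the reflection $j\mapsto5-j$, we may assume that $I$ and $J$ contain $0,\dots,4$.

**Lemma 2.2.** *If a circle touches three consecutive lines of one family and a line of the other family, then the net is trivial.*

*Proof.* Let $S$ touch $\ell_i,\ell_{i+1},\ell_{i+2}$. For each row $k$, one of the cells $(i,k)$, $(i+1,k)$ is black. If $S$ touches one of $m_k,m_{k+1}$, then it is the circle of that cell and touches the other as well. Hence $S$ touches all $m_k$. Exchanging the two families shows that it touches all $\ell_k$. ∎

In particular, a non-trivial net satisfies
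$$
S_{ij}\ne S_{i+2,j},\qquad S_{ij}\neq S_{i,j+2},\qquad \ell_i\ne\ell_{i+2}. \tag{2.1}
$$

## 3 The hypercycle of a checkerboard IC-net

A *base curve* is a curve $\mathcal C=\{Z=q=0\}\subset\mathbb{CP}^3$, where $q$ is a real quadratic form not proportional to $Z$. The envelope of the corresponding oriented lines is a hypercycle. As in [BST], we denote by $L_i$ the line in projective space joining $\ell_i$ to $\ell_{i+1}$, and by $M_j$ the line joining $m_j$ to $m_{j+1}$.

### 3.1 Existence

Quadratic forms in four variables make up a ten-dimensional space. Hence any eight oriented lines lie on a base curve.

**Theorem 3.1.** *Let a base curve $\mathcal C$ contain the lines $\ell_0,\dots,\ell_4,m_0,m_1,m_2$ of a non-trivial net. Then it contains all lines of the net. Moreover, there are quadrics $\mathcal H_0,\mathcal H_1$ of the form $q-\lambda Z=0$ such that $L_i\subset\mathcal H_{i\bmod2}$ and $M_j\subset\mathcal H_{j\bmod 2}$ for all $i,j$.*

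*Proof.* For a black cell $(i,j)$, the chords $L_i$ and $M_j$ of $S_{ij}$ meet in a point $p\notin\mathcal Z$. Suppose that the four points of the cell lie on $\mathcal C$. Then $q-\lambda Z$ vanishes on $L_i$ if and only if it vanishes at $p$, and the same holds for $M_j$. Exactly one $\lambda$ has this property. The cells $(0,0),(2,0),(1,1),(3,1)$ therefore yield quadrics
$$
\mathcal H_0\supset L_0,L_2,M_0,\qquad \mathcal H_1\supset L_1,L_3,M_1 .
$$

We claim the following. *Let $i\equiv j\equiv k \pmod 2$. If a quadric $\mathcal H$ contains $L_i,L_{i+2},M_j$ and one of the points $m_k,m_{k+1}$, then it contains $M_k$.*

The line $M_k$ meets $L_i$ and $L_{i+2}$ in points $p,p'\notin\mathcal Z$. If $p\ne p'$, then $M_k$ has three points on $\mathcal H$ and we are done. Let $p=p'$. By (2.1), the lines $L_i,L_{i+2},M_j$ are not coplanar. Since they meet pairwise, they all pass through $p$. Thus $p$ is a singular point of $\mathcal H$, and the line joining $p$ to any other point of $\mathcal H$ lies in $\mathcal H$. This proves the claim.

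Consequently, if one endpoint of $M_k$ lies on $\mathcal C$, then $M_k\subset\mathcal H_{k\bmod 2}$, and the other endpoint lies on $\mathcal C$ too. By induction in both directions, the theorem holds for all $m_k$ and $M_k$. In particular, $\mathcal H_0\supset M_0,M_2,L_0$ and $\mathcal H_1\supset M_1,M_3,L_1$. The same argument with the families exchanged completes the proof. ∎

**Remark 3.2.** The theorem fails if one family has only four lines. Take a net with distinct lines on an irreducible base curve $\mathcal C$, as provided by Theorem 5.1, and restrict it to $I=\{0,\dots,10\}$, $J=\{0,\dots,3\}$. The line $\ell_{10}$ now belongs to only one black cell, so it may be moved along $S_{9,1}$ off $\mathcal C$. By Bézout's theorem, no other base curve contains the nine points $\ell_0,\dots,\ell_8$.

### 3.2 Two-circle nets and uniqueness

**Definition 3.3.** A net is a *two-circle net* if there are a black cell $(i,j)$ and circles $S\neq S'$ with the following property. The lines $\ell_{i+k}$ and $m_{j+k}$ touch $S$ but not $S'$ for $k\equiv0,1\pmod 4$, and they touch $S'$ but not $S$ for $k\equiv 2,3 \pmod 4$.

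In such a net, one incircle touches both $\ell_0$ and $\ell_4$. This cannot happen if the net subdivides a convex quadrilateral into circumscribed cells and the cells between them.

**Lemma 3.4.** *If a base curve contains all lines of a non-trivial net and one of its circles $S_{ij}$, then the net is a two-circle net.*

*Proof.* The quadric $\mathcal H=\mathcal H_{i\bmod2}$ contains $S=S_{ij}$ and its chord $L_i$. Hence it is a pair of planes $\Pi\cup\Pi'$, where $\Pi$ is the plane of $S$. Choose a cell $(i',j')$ with $|i'-i|=|j'-j|=2$. By (2.1), neither $L_{i'}$ nor $M_{j'}$ lies in $\Pi$, so both lie in $\Pi'$. Thus $S'=S_{i'j'}$ is the section of $\mathcal Z$ by $\Pi'$, and the base curve is $S\cup S'$.

Let $k\equiv i\pmod 2$. The cell $(k,j)$ shows that $\ell_k\in S$ if and only if $\ell_{k+1}\in S$. The cell $(k,j')$ shows the same for $S'$. If instead $k\not\equiv i \pmod 2$, then $\ell_k,\ell_{k+1}$ cannot both lie on $S$ or both on $S'$. Otherwise $\ell_{k-1}$ or $\ell_{k+2}$ would lie on the same circle, contradicting Lemma 2.2. These two rules force the pattern of Definition 3.3 for the $\ell_k$. The $m_k$ are treated in the same way. ∎

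**Corollary 3.5.** *A non-trivial net which is not a two-circle net lies on exactly one base curve.*

*Proof.* The conics through the four points of the cell $(0,0)$ form a pencil. If three independent forms $Z,q,q'$ vanished on the net, a non-zero linear combination of them would vanish on the plane of $S_{00}$. This combination is not a multiple of $Z$, so Lemma 3.4 would apply. ∎

## 4 The flow on a base curve

A point $x\in\mathcal C$ is *regular* if $dZ_x$ and $dq_x$ are independent. We define a vector field along $\mathcal C$ by
$$
\frac{d}{du}\,\frac gf=\frac{\det(f,dZ,dq,g)}{f^2}\qquad\text{for all linear forms } f,g .
$$
To see that this makes sense, regard the numerator as a bivector. It vanishes at singular points. At a regular point, it spans the second exterior power of $\ker dZ_x\cap\ker dq_x$, a space containing $x$. Hence it equals $x\wedge X$ for a tangent vector $X$.

In any affine chart, the field is a constant multiple of $\nabla Z\times\nabla q$. In the chart $x=(1,t,y,t^2-\varepsilon y^2)$ of $\mathcal Z$, it reads
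$$
\dot t=F_y,\qquad \dot y=-F_t,\qquad F(t,y)=q(1,t,y,t^2-\varepsilon y^2). \tag{4.1}
$$
Since $\mathcal C$ is compact, the field has a flow $\varphi_u$ defined for all $u\in\mathbb C$. The flow fixes the singular points. Its other orbits $O_1,\dots,O_\kappa$ are the connected components of the regular locus $\mathcal C_{\rm reg}$.

### 4.1 Abel's theorem

A complex plane is *transversal* if it meets $\mathcal C$ in exactly four points. We need Abel's theorem for singular and reducible curves, and we include a direct proof.

**Lemma 4.1.** *Suppose that $\mathcal C$ has a transversal plane. Then there are a discrete subgroup $\Lambda\subset\mathbb C$, positive integers $d_1,\dots,d_\kappa$ and a map $\alpha:\mathcal C_{\rm reg}\to\mathbb C/\Lambda$ with the following properties.*

1. *The map $\alpha$ is bijective on each $O_\nu$, and $\alpha(\varphi_up)=\alpha(p)+u$.*
2. *Every transversal section consists of regular points, of which $d_\nu$ lie on $O_\nu$. Their values of $\alpha$ sum to zero.*
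3. *Conversely, any four regular points with the two properties in 2 are coplanar.*

*Proof.* Fix a transversal section $p_1,\dots,p_4$. These are the four common points of two conics. Hence they are simple intersections, they are regular, and no three of them are collinear. Every irreducible component of $\mathcal C$ meets the plane, so every $O_\nu$ contains some $p_k$.

A nearby plane $h=0$ cuts $\mathcal C$ in points $\varphi_{u_k}p_k$ with small $u_k$. In an affine chart containing these points, put $W=\det(\nabla Z,\nabla q,\nabla h)$. Up to a common constant factor, a variation $\delta h$ changes $u_k$ by the value of $-\delta h/W$ at the $k$-th point. We now use the Euler–Jacobi formula [GH2, Chapter 5]. If three polynomials of degrees $2,2,1$ have exactly four common zeros in $\mathbb C^3$, all simple, and Jacobian $W$, then the values of $g/W$ at these zeros sum to zero whenever $\deg g\le1$. It follows that $u_1+\dots+u_4=0$.

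Small values of $u_1,u_2,u_3$ can be prescribed freely, because $p_1,p_2,p_3$ span the plane. By the identity theorem,
$$
\varphi_{u_1}p_1,\dots,\varphi_{u_4}p_4\ \text{ are coplanar whenever }\ u_1+\dots+u_4=0. \tag{4.2}
$$

Suppose that $\varphi_\tau p_1=p_1$. For small $u$, the plane through $\varphi_{\tau+u}p_1$, $p_3$ and $p_4$ meets $\mathcal C$ exactly in
$$
\varphi_up_1,\quad \varphi_{-u}p_2,\quad p_3,\quad p_4 .
$$
By (4.2), it contains $\varphi_{-\tau-u}p_2$. This point therefore equals one fixed member of the list for infinitely many small $u$, and hence for all $u$. Setting $u=-\tau$ shows that $p_2$ equals $p_1$, $\varphi_\tau p_2$, $p_3$ or $p_4$. Only $\varphi_\tau p_2=p_2$ is possible. By symmetry, all orbits $O_\nu$ have the same stabiliser $\Lambda$. It is discrete because the vector field does not vanish on $\mathcal C_{\rm reg}$.

Choosing an origin on each orbit gives a map $\alpha$ satisfying 1. The transversal planes form a Zariski open, hence connected, subset of the dual space. On this set, the numbers $d_\nu$ and the sum of the values of $\alpha$ are locally constant. Adding a suitable constant to $\alpha$ gives 2. Finally, 3 follows from (4.2). ∎

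The flow commutes with complex conjugation, in the sense that $\overline{\varphi_up}=\varphi_{\bar u}\bar p$. For a real regular point $p$, the point $\varphi_\tau p$ is therefore real if and only if $\tau-\bar\tau\in\Lambda$. We call such $\tau$ *admissible*.

### 4.2 A closed formula

Let $\mathbb A=\mathbb R[\iota]/(\iota^2-\varepsilon)$ be the algebra of dual, complex or double numbers. We label oriented lines by $z=t+\iota y\in\mathbb A$. Substituting $t=z-\iota y$ into $F$ gives
$$
G(z,y)=q(1,\ z-\iota y,\ y,\ z^2-2\iota zy)=G_2(z)y^2+G_1(z)y+G_0(z).
$$
Define $P=G_1^2-4G_0G_2\in\mathbb A[z]$ and $P_k=P^{(k)}(z)/k!$. We shall see that $\deg P\le4$. Its classical invariants, which do not depend on $z$, are
$$
g_2=P_0P_4-\frac{P_1P_3}{4}+\frac{P_2^2}{12},\qquad
g_3=\frac{P_0P_2P_4}{6}+\frac{P_1P_2P_3}{48}-\frac{P_2^3}{216}-\frac{P_1^2P_4+P_0P_3^2}{16}.
$$

**Theorem 4.2.** *Suppose that $\mathcal C$ has a transversal plane. Then $\deg P\le4$, and $g_2,g_3$ are real. Let $\wp$ be the Weierstrass function with these invariants, which is elementary if $g_2^3=27g_3^2$. For every point $p\in\mathcal C$ with coordinate $z=t+\iota y$,*
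$$
z(\varphi_up)=z+\frac{P_1E+\frac12P_0P_3-2\dot z\,\wp'(u)}{4E^2-P_0P_4},\qquad E=\wp(u)-\frac{P_2}{12},\qquad \dot z=G_y(z,y), \tag{4.3}
$$
*as an identity of meromorphic functions of $u$. Moreover, $\Lambda$ is the group of periods of $\wp$.*

*Proof.* The argument of $q$ in $G$ is $U+yV$, where $U=(1,z,0,z^2)$ and $V=(0,-\iota,1,-2\iota z)$. The discriminant $P$ is a quadratic form in the coordinates of $U\wedge V$. These are $-\iota,\,1,\,-2\iota z,\,z,\,-\iota z^2,\,-z^2$, so $\deg P\le4$.

Equations (4.1) become $\dot z=G_y$, $\dot y=-G_z$. Hence
$$
\dot z^2=P+4G_2G,\qquad \ddot z=G_{yz}G_y-G_{yy}G_z=\tfrac12P'+2G_2'G .
$$
On $\mathcal C$, we thus have $\dot z^2=P(z)$ and $\ddot z=\frac12P'(z)$.

Consider first a complex quartic $P$ with non-zero discriminant and a non-constant solution of $\dot z^2=P(z)$. The Biermann–Weierstrass theorem ([WW, §20.6], proved with the present signs in [CM, Appendix A]) states that $z(u)$ equals the right-hand side of (4.3), with $z$, $\dot z$ and $P_k$ taken at $u=0$. It also states that
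$$
2\delta^2E=\dot z(0)\dot z(u)+P_0+\tfrac12P_1\delta,\qquad \delta=z(u)-z(0). \tag{4.4}
$$
Clear the denominator in (4.3), and expand both identities at $u=0$ using $\ddot z=\frac12P'(z)$ and $P_0=\dot z(0)^2$. All Laurent coefficients are polynomials with rational coefficients in $\dot z(0),P_1,\dots,P_4$. Since the identities hold for generic complex values, they hold over every commutative $\mathbb Q$-algebra, and in particular over $\mathbb A\otimes\mathbb C$. The denominator in (4.3) is invertible, because its expansion begins with $4u^{-4}$.

To prove that $g_2,g_3$ are real, we show that they are even polynomials in $\iota$. This is Frobenius' classical observation on biquadratic curves, see [D]. Let $\iota$ be a non-zero complex number, put $\varepsilon=\iota^2$, and let $q$ be generic. Then $\mathcal C\cong\mathbb C/\Lambda$ is a smooth elliptic curve. The functions $t\pm\iota y$ label the two families of generators of $\mathcal Z$, so they are elliptic functions of order two. They satisfy $\dot z^2=P(z)$ for the values $\pm\iota$ respectively. By (4.3) and (4.4), both quartics have the invariants of the lattice $\Lambda$. This proves the evenness, and with it (4.3) in all three geometries.

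It remains to identify $\Lambda$. By (4.3), every period of $\wp$ lies in $\Lambda$. Conversely, suppose that one of the complex functions $t\pm\sqrt\varepsilon\,y$ is non-constant on some orbit. Substituting $\iota=\pm\sqrt\varepsilon$ in (4.4) then shows that $\wp$ is $\Lambda$-periodic. Otherwise, $\varepsilon=0$ and $\mathcal C$ consists of four generators of $\mathcal Z$. In that case, $F$ depends on $t$ only, $P=0$, $\wp=u^{-2}$, and $y$ is linear in $u$. Both groups are then trivial. ∎

In particular, $\tau\notin\Lambda$ is admissible if and only if $\wp(\tau)$ and $\wp'(\tau)$ are real.

## 5 An explicit representation of all checkerboard IC-nets

**Theorem 5.1.** *The following holds in each of the three geometries.*

1. *A non-trivial net which is not a two-circle net lies on a unique base curve $\mathcal C$. The planes of its circles are transversal, and the net is given by (1.1) and (4.3) for an admissible $\tau$, which is unique modulo $\Lambda$.*
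2. *Conversely, let a circle meet a base curve in exactly four points $\ell_0,\ell_1,m_0,m_1$, all of them real, and let $\tau$ be admissible. Then (1.1) defines a net, provided that no two lines of a black cell are equal or parallel. For all but countably many $\tau$, this proviso holds on $I=J=\mathbb Z$ and the net is non-trivial.*

*Proof.* 1. The curve exists and is unique by Theorem 3.1 and Corollary 3.5. By Lemma 3.4, it contains none of the circles $S_{ij}$. Hence each circle meets it in exactly the four points of its cell, and Lemma 4.1 applies.

For $p\in O_\nu$, put $\gamma(p)=(e_\nu,\alpha(p))\in\mathbb Z^\kappa\times\mathbb C/\Lambda$, where $e_\nu$ is the $\nu$-th basis vector. The map $\gamma$ is injective. With $d=(d_1,\dots,d_\kappa)$, every black cell satisfies
$$
\gamma(\ell_i)+\gamma(\ell_{i+1})+\gamma(m_j)+\gamma(m_{j+1})=(d,0). \tag{5.1}
$$
Therefore $D_i=\gamma(\ell_i)+\gamma(\ell_{i+1})$ depends only on the parity of $i$. Setting $\Delta=D_1-D_0$, we obtain
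$$
\gamma(\ell_{i+2})-\gamma(\ell_i)=(-1)^i\Delta,\qquad \gamma(m_{j+2})-\gamma(m_j)=-(-1)^j\Delta .
$$
In particular, $\gamma(\ell_0)+\gamma(\ell_4)=2\gamma(\ell_2)$. A sum of two basis vectors is twice a basis vector only if all three agree. Hence $\Delta=(0,\tau)$, which is (1.1). The step $\tau$ is admissible because $\ell_0$ and $\ell_2$ are real.

2. All points (1.1) are real. Every black cell contains one translate of each of $\ell_0,\ell_1,m_0,m_1$, and the four times of translation sum to zero. By (4.2), the cell is coplanar, so it has a circle under the stated proviso.

Two points are equal or parallel exactly when they are orthogonal with respect to $Z$. For a given pair in a black cell, this is an analytic condition on $\tau$ which fails at $\tau=0$. It therefore holds only on a discrete set. Likewise, $\varphi_\tau\ell_0$ lies on the initial circle only for a discrete set of $\tau$. ∎

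The data are read off directly from the net. The form $q$ is determined by the eight lines of Theorem 3.1. The step $\tau$ is the integral of $dt/F_y=-dy/F_t$ from $\ell_0$ to $\ell_2$. The curve, the initial circle and the step account for $8+3+1=12$ parameters.

We now turn to two-circle nets, with indices shifted so that $(i,j)=(0,0)$ in Definition 3.3. For $\mathcal C=S\cup S'$, the orbits are $S\setminus S'$ and $S'\setminus S$, and $d=(2,2)$.

**Theorem 5.2.** *Let $\ell_k,m_k$ be real points of $S\setminus S'$ for $k\equiv0,1$ and of $S'\setminus S$ for $k\equiv2,3\pmod4$. Assume that no two lines of a black cell are equal or parallel. These lines form a net if and only if there are $s_0,s_1,s_2,s_3\in\mathbb C/\Lambda$ with $s_1=s_3$ such that*
$$
\alpha(\ell_i)+\alpha(\ell_{i+1})=s_{i\bmod4},\qquad \alpha(m_j)+\alpha(m_{j+1})=-s_{(j+2)\bmod 4}.
$$
*In this case, with $\tau=2s_1-s_0-s_2$,*
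$$
\ell_{i+4}=\varphi_{(-1)^i\tau}\,\ell_i,\qquad m_{j+4}=\varphi_{-(-1)^j\tau}\,m_j .
$$

*Proof.* The cells with $i\equiv j\equiv0$ or $i\equiv j\equiv2\pmod 4$ lie on $S$ or $S'$ and impose no condition. Every other black cell has two points on each orbit, so a plane containing it is transversal. By Lemma 4.1, such a cell is coplanar if and only if its values of $\alpha$ sum to zero. These cells pair every odd $i$ with every odd $j$, and every even $i$ with every $j\equiv i+2\pmod4$. This gives the stated equations. Alternating sums of four consecutive equations give the last assertion. ∎

Theorems 5.1 and 5.2 account for all non-trivial nets. The first also yields a porism with a closing condition of Cayley type.

**Corollary 5.3.** *Let $n\geq2$, and consider a net as in Theorem 5.1, part 1, with $I=J=\mathbb Z$. If $\ell_{2n}=\ell_0$, then both families have period $2n$. This happens if and only if*
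$$
\det\big(\wp^{(a+b-1)}(\tau)\big)_{a,b=1}^{n-1}=0 .
$$
*In particular, closure does not depend on the initial circle.*

*Proof.* Both periodicity statements mean that $n\tau\in\Lambda$, while $\tau\notin\Lambda$ by (2.1). By Kiepert's formula [WW, Chapter XX], the determinant equals
$$
(-1)^{n-1}\big(1!\,2!\cdots(n-1)!\big)^2\,\sigma(n\tau)/\sigma(\tau)^{n^2},
$$
where $\sigma$ is the Weierstrass sigma function. The formula extends to degenerate invariants by continuity, and the zero set of $\sigma$ is $\Lambda$. ∎

## 6 Laguerre classification in the Euclidean plane

For $\varepsilon=0$, a base curve has the equation
$$
F=c\,y^2+p_2(t)\,y+p_4(t)=0,
$$
where $p_2,p_4$ are regarded as binary forms of degrees two and four. The curve is generic in the sense of [BST] if $c\neq0$.

In the table below, $0<k<1$ and $k'^2=1-k^2$, and $\mathsf K,\mathsf K'$ are the quarter periods for the modulus $k$. In row 18, $p(t)=\prod_{\nu=1}^4(t-t_\nu)$ has distinct real roots. The number $d_\nu$ is the degree of the corresponding component.

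| | Curve | Orbits $(t,y)$ | Generators of $\Lambda$ |
|---|---|---|---|
| 1 | $y^2=(1-t^2)(1-k^2t^2)$ | $(\operatorname{sn}u,\ \operatorname{cn}u\operatorname{dn}u)$ | $4\mathsf K,\ 2\mathrm i\mathsf K'$ |
| 2 | $y^2=(1-t^2)(k'^2+k^2t^2)$ | $(\operatorname{cn}u,\ -\operatorname{sn}u\operatorname{dn}u)$ | $4\mathsf K,\ 2\mathsf K+2\mathrm i\mathsf K'$ |
| 3 | $y^2=(1+t^2)(1+k'^2t^2)$ | $(\operatorname{sc}u,\ \operatorname{dc}u\operatorname{nc}u)$ | $2\mathsf K,\ 4\mathrm i\mathsf K'$ |
| 4 | $y^2=t^2-1$ | $(\cosh u,\ \sinh u)$ | $2\pi\mathrm i$ |
| 5 | $y^2=1-t^2$ | $(\cos u,\ -\sin u)$ | $2\pi$ |
| 6 | $y^2=t^2+1$ | $(\sinh u,\ \cosh u)$ | $2\pi\mathrm i$ |
| 7 | $y^2=t$ | $(u^2,\ u)$ | $0$ |
| 8 | $y^2=t^2$ | $(e^u,e^u),\ (e^{-u},-e^{-u})$ | $2\pi\mathrm i$ |
| 9 | $y^2=(1+t^2)^2$ | $\pm(\tan u,\ \sec^2u)$ | $\pi$ |
| 10 | $y^2=1$ | $\pm(u,\ 1)$ | $0$ |
| 11 | $ty=t^4+1$ | $t=e^u$ | $2\pi\mathrm i$ |
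| 12 | $ty=t^4-1$ | $t=e^{u+\pi\mathrm i/4}$ | $2\pi\mathrm i$ |
| 13 | $(1+t^2)y=1$ | $(\tan u,\ \cos^2u)$ | $\pi$ |
| 14 | $y=t^4$ | $(u,\ u^4)$ | $0$ |
| 15 | $t(y-t^3)=0$ | $(e^u,e^{3u}),\ (0,e^{-u})$ | $2\pi\mathrm i$ |
| 16 | $t(ty-1)=0$ | $(1/u,u),\ (0,-u)$ | $0$ |
| 17 | $(1-t^2)y=0$ | $(\tanh\frac u2,0),\ (1,e^u),\ (-1,e^{-u})$ | $2\pi\mathrm i$ |
| 18 | $p(t)=0$ | $(t_\nu,\ p'(t_\nu)u)$, $\nu=1,\dots,4$ | $0$ |

**Theorem 6.1.** *Every non-trivial Euclidean net is Laguerre-equivalent to a net on one of these curves. Curves in different rows are inequivalent, and every curve in the table carries non-trivial infinite nets. In each row, $u$ may be taken as the map $\alpha$.*

*Hence, two-circle nets aside, the lines $\ell_{2n},\ell_{2n+1},m_{2n},m_{2n+1}$ lie on four fixed orbits, with $O_\nu$ used $d_\nu$ times, and have the parameters*
$$
u_1+n\tau,\qquad u_2-n\tau,\qquad u_3-n\tau,\qquad u_4+n\tau,\qquad\text{where } u_1+u_2+u_3+u_4\in\Lambda .
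$$

*Proof.* By Section 5, the base curve has a transversal section consisting of four real points. Thus it is reduced, and each component has a real regular point. Laguerre transformations act by real Möbius transformations of $t$, by scaling $y$, and by adding a quadratic to $y$.

*The case $c\ne0$.* Completing the square gives $y^2=p(t)$ for a binary quartic $p$. It is positive somewhere, since the curve contains a real arc and is reduced. We distinguish the multiplicities of the roots of $p$.

- Simple roots, of which four, two or none are real, give Legendre's normal forms in rows 1–3.
- A single double root is real and may be sent to infinity. This gives rows 4–6.
- A triple root gives row 7.
- Two double roots, real or conjugate, give rows 8 and 9.
- A quadruple root gives row 10.

*The case $c=0$.* Here $p_4$ matters only up to scale and modulo multiples of $p_2$.

- If $p_2$ has two real roots, we may take $p_2=t$ and $p_4=at^4+b$. The cases $ab>0$ and $ab<0$ give rows 11 and 12. If exactly one of $a,b$ vanishes, we obtain row 15. If both vanish, we obtain a curve equivalent to row 17.
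- If $p_2=1+t^2$, the class of $p_4$ is determined by $p_4(\mathrm i)$. This number is non-zero, since otherwise two components would be non-real. A rotation and a scaling normalise it, which gives row 13.
- If $p_2$ has a double root, we may take $p_2=1$ and $p_4=at^4+bt^3$. The case $a\neq0$ gives row 14. The case $a=0\neq b$ gives row 16 after $t\mapsto1/t$. For $a=b=0$, the curve is not reduced.
- If $p_2=0$, we obtain row 18.

These distinctions are invariant. Rows 4 and 5 differ in the sign of $p$ near its double root. Rows 11 and 12 differ in the sign of the product of the values of $p_4$ at the roots of $p_2$.

Each parametrisation in the table solves (4.1) for a suitable scaling of $F$. To identify $u$ with $\alpha$, it suffices to check that the parameters of one transversal section sum to zero. In rows 1–3, take the section $y=0$. It consists of the critical points of sn, cn and sc respectively, and these sum to a period. In rows 4–17, substitute $y=At^2+Bt+C$ and apply Viète's formulae. For example, row 15 gives $t_1t_2t_3=C$ on the cubic and $y=C$ on the generator. Row 18 is the identity $\sum_\nu y(t_\nu)/p'(t_\nu)=0$ for quadratic polynomials $y$.

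Finally, every orbit in the table contains a real arc. Choose three generic real points on the orbits of three points of a transversal section. They span a transversal plane which avoids the vertex of $\mathcal Z$, and its fourth point is real. Theorem 5.1 now provides the nets. ∎

**Remark 6.2.** Rows 1–10 are the generic curves, whose normal forms appear in other coordinates in [BST]. The Jacobi formulae given there cover rows 1, 3 and 9, which correspond to hyperbolas, ellipses and circles. Row 2 is type Ib. It is defined by open conditions, so its nets depend on all twelve parameters.

Two-circle nets belong to rows 8–10, and rhombic nets to row 18. Row 11 contains the tangents of a parabola, $ty=(1+t^2)^2$. Row 13 contains the tangents $\xi\cos\theta+\eta\sin\theta=\cos2\theta$ of an astroid. For these, the net is obtained from the angles $\theta_1+n\tau$, $\theta_2-n\tau$, $\theta_3-n\tau$, $\theta_4+n\tau$ with $\theta_1+\dots+\theta_4=0$.

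## 7 Nets of higher period

Let $I=J=\mathbb Z$. A *generalised net of period $N$* is defined as in Definition 2.1, with circles required only for $i\equiv j\pmod N$. In [BST], such nets are constructed on a prescribed hypercycle. For $N=2$, Theorem 3.1 shows that this is no restriction. The analogous statement is false for every larger period.

**Theorem 7.1.**

1. *For every $N\ge3$, there is a Euclidean generalised net of period $N$ which lies on no base curve.*
2. *Let a generalised net of period $N$ lie on a base curve which contains none of its circles. If $N$ is even, there is a $\tau$ such that $\ell_{i+N}=\varphi_{(-1)^i\tau}\ell_i$ and $m_{j+N}=\varphi_{-(-1)^j\tau}m_j$. If $N$ is odd, both families have period $2N$.*

*Proof.* 1. Denote the oriented line $\xi\cos\theta+\eta\sin\theta=\rho$ by $[\theta,\rho]$. Let $\rho_i$ be an $N$-periodic sequence with $N$ distinct values, and let $1,\beta,\pi$ be linearly independent over $\mathbb Q$. Put
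$$
\ell_i=[i\beta,\rho_i],\qquad m_j=[1-j\beta,\rho_j].
$$
No two of these lines are parallel. For $i\equiv j\pmod N$, the reflection $\theta\mapsto1+(i-j)\beta-\theta$ exchanges $\ell_i$ with $m_j$ and $\ell_{i+1}$ with $m_{j+1}$. On the cylinder of points $(\cos\theta,\sin\theta,\rho)$, the two chords joining these pairs are parallel. Hence the four points are coplanar, and we have a generalised net. Each of the $N$ conics $\rho=\rho_i$ contains infinitely many of its points. A base curve has degree four and contains at most two conics.

2. Equation (5.1) holds for $i\equiv j\pmod N$, so $D_i$ has period $N$. Let $N'$ be an even multiple of $N$, and put $\Delta=-\sum_{k=0}^{N'-1}(-1)^kD_k$. Then
$$
\gamma(\ell_{i+N'})-\gamma(\ell_i)=(-1)^i\Delta,\qquad \gamma(m_{j+N'})-\gamma(m_j)=-(-1)^j\Delta .
$$
As in Theorem 5.1, the first component of $\Delta$ vanishes. For even $N$, take $N'=N$. For odd $N$, take $N'=2N$, which gives $\Delta=0$. ∎

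We do not classify the generalised nets of period $N\geq3$ which lie on no base curve.

## Appendix. The quadric model

In the Euclidean plane, the oriented line $v\xi+w\eta=\rho$ with $v^2+w^2=1$ corresponds to the point $(1+v,\,w,\,\rho,\,1-v)$ of $\mathcal Z$. This identifies $\mathcal Z$ with the Blaschke cylinder. In the chart used above, the line is $(1-t^2)\xi+2t\eta=2y$, and circles are the graphs $y=At^2+Bt+C$.

The cone $\mathcal Z$ is parametrised by $(t_0^2,\,t_0t_1,\,y,\,t_1^2)$. Laguerre transformations are the projective maps preserving it. They act linearly on $(t_0,t_1)$ and replace $y$ by a non-zero multiple of $y$ plus a quadratic form in $t_0,t_1$.

In the elliptic and hyperbolic planes, oriented lines are modelled by a sphere and a one-sheeted hyperboloid, and oriented circles by their non-degenerate plane sections [BLPT, Section 2]. These quadrics are projectively equivalent to $\mathcal Z$ for $\varepsilon=-1$ and $\varepsilon=1$. As in [BLPT], we work with the whole quadric, so hyperbolic circles include horocycles, equidistant curves and de Sitter circles.

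Finally, the chart $x_0\neq0$ imposes no restriction. The change of coordinates
$$
(x_0,x_1,x_2,x_3)\mapsto(x_0-2sx_1+s^2x_3,\ x_1-sx_3,\ x_2,\ x_3)
$$
preserves $Z$. For a given oriented line, the new first coordinate vanishes for at most two values of $s$. All lines of a net can therefore be placed in the chart at once.

## References

[AB] A. V. Akopyan, A. I. Bobenko, Incircular nets and confocal conics, *Trans. Amer. Math. Soc.* 370 (2018), 2825–2854.

[B] W. Böhm, Verwandte Sätze über Kreisvierseitnetze, *Arch. Math.* 21 (1970), 326–330.

[Bl] W. Blaschke, Untersuchungen über die Geometrie der Speere in der Euklidischen Ebene, *Monatsh. Math. Phys.* 21 (1910), 3–60.

[BLPT] A. I. Bobenko, C. O. R. Lutz, H. Pottmann, J. Techter, *Non-Euclidean Laguerre Geometry and Incircular Nets*, Springer, 2021; arXiv:2009.00978.

[BST] A. I. Bobenko, W. K. Schief, J. Techter, Checkerboard incircular nets. Laguerre geometry and parametrisation, arXiv:1808.07254.

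[CM] A. Cieślik, P. Mach, Revisiting timelike and null geodesics in the Schwarzschild spacetime: general expressions in terms of Weierstrass elliptic functions, arXiv:2203.12401.

[D] J. J. Duistermaat, *Discrete Integrable Systems. QRT Maps and Elliptic Surfaces*, Springer, 2010.

[GH1] P. Griffiths, J. Harris, A Poncelet theorem in space, *Comment. Math. Helv.* 52 (1977), 145–160.

[GH2] P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[WW] E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.

[Y] I. M. Yaglom, *Complex Numbers in Geometry*, Academic Press, 1968.
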